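# A short proof of the Benhamou–Dobrinen theorem on Fubini squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Dobrinen proved that $U\cdot U\equiv_T U$ whenever $U$ is generic for $\mathcal P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$ or is a Milliken–Taylor ultrafilter. We prove both statements by writing down one monotone cofinal map from $U$ to $U\cdot U$. The proof needs no induction on $\alpha$, no computation of the Tukey type of an ideal, and no earlier theorem on Tukey types. It also applies to the Fubini sum over $\mathrm{fin}$ of an arbitrary sequence of ideals.

## 1. Introduction

For directed sets $P,Q$, write $P\le_T Q$ if some map $Q\to P$ sends cofinal sets to cofinal sets. Every monotone map with cofinal range does so. Write $P\equiv_T Q$ if $P\le_T Q$ and $Q\le_T P$. Filters are ordered by $\supseteq$, ideals by $\subseteq$, and Cartesian products coordinatewise.

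The Fubini square of an ultrafilter $U$ on $S$ is
$$U\cdot U=\{C\subseteq S\times S:\{x:C_x\in U\}\in U\},\qquad C_x=\{y:(x,y)\in C\}.$$
We give a new proof of the following theorem. The two classes of ultrafilters are defined in Sections 3 and 4.

**Theorem A** (Benhamou–Dobrinen [2]). *We have $U\cdot U\equiv_T U$ in each of the following cases.*

*(a) $U$ is generic for $\mathcal P(\omega^\alpha)/\mathrm{fin}^{\otimes\alpha}$, where $1\le\alpha<\omega_1$.*

*(b) $U$ is a Milliken–Taylor ultrafilter.*

Blass, Dobrinen and Raghavan [5] showed that the generic ultrafilter for $\alpha=2$ is neither basically generated nor Tukey-top. Thus (a) gives a negative answer to Question 43 of Dobrinen and Todorcevic [7].

### Previous proofs

Dobrinen and Todorcevic [7] proved that a p-point $U$ satisfies $U\cdot U\equiv_T U$ if and only if $\omega^\omega\le_T U$, and that this holds for rapid p-points. Milovich [9] proved that $U\cdot U\equiv_T U^\omega$ in general.

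Building on this, Benhamou and Dobrinen showed that $U\cdot U\equiv_T U$ if and only if there is an ideal $I$, disjoint from $U$, such that $U$ has pseudo-intersections modulo $I$ and $I^\omega\le_T U$. They derive (a) from this criterion in four further steps:

1. A transfinite induction gives Rudin–Keisler projections between the ideals $\mathrm{fin}^{\otimes\alpha}$.
2. A second transfinite induction shows that $\mathrm{fin}^{\otimes\alpha}\equiv_T\omega^\omega$ for $\alpha\ge2$.
3. A diagonal construction shows that the forcing is $\sigma$-closed and supplies the pseudo-intersections.
4. A density argument shows that $U$ has a rapid projection, so that $\omega^\omega\le_T U$.

For (b), they introduce another ideal, compute its Tukey type, and quote the theorem that the image of $U$ under $\min$ is selective [4, 6].

Benhamou [1] later extended (a) to iterated Fubini powers of what he calls deterministic $\sigma$-ideals. Benhamou, Dobrinen and Özalp [3] treated the generic ultrafilters of a large class of topological Ramsey spaces. Both papers build on the same pseudo-intersection method. We do not reprove their extensions.

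### What is new

We show that the diagonal construction in step 3 already gives a cofinal map from $U$ to $U\cdot U$, once one records which column of the diagonal set came from which term of the sequence. Steps 1, 2 and 4 become unnecessary, as do the criterion, Milovich's theorem and the order $\omega^\omega$. They are replaced by Lemma 1.

The argument never examines the ideals on the individual columns. It therefore proves (a) for arbitrary column ideals (Theorem 2), a generality I have not seen stated. The same map proves (b) directly from the definition, without the selectivity theorem.

Sections 2–4 contain the whole proof of Theorem A. The only outside fact used is that $\sigma$-closed forcing adds no new countable sequences of ground-model sets. Section 5 gives a short proof of the criterion itself, although Theorem A no longer depends on it.

## 2. The map

Let $S$ be countably infinite and let $\pi:S\to\omega$. Call the sets $\pi^{-1}\{k\}$ *columns*. For $A\subseteq S$ and $n<\omega$, put
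$$A^{(n)}=\{y\in A:\ \pi[A]\text{ has at least }n\text{ elements smaller than }\pi(y)\}.$$
So $A^{(n)}$ is obtained from $A$ by deleting the first $n$ columns that $A$ meets. Clearly $A^{(0)}=A$, and $A\subseteq B$ implies $A^{(n)}\subseteq B^{(n)}$.

**Lemma 1.** *Let $U$ be an ultrafilter on $S$ that contains no column. Suppose that*

$(\ast)$ *for all $A_0\supseteq A_1\supseteq\cdots$ in $U$ there is $A\in U$ with $A^{(n)}\subseteq A_n$ for every $n$.*

*Then $U\cdot U\equiv_T U$.*

*Proof.* Projection to the first coordinate maps $U\cdot U$ monotonically onto $U$, so $U\le_T U\cdot U$.

For the converse, list $S$ without repetition as $x_0,x_1,\dots$ and define
$$\Phi(A)=\bigcup_{x_n\in A}\{x_n\}\times A^{(n)}.$$
This map is monotone. If $A\in U$, then every $A^{(n)}$ is in $U$, since only finitely many columns were deleted. Hence $\Phi(A)\in U\cdot U$.

To see that the range is cofinal, let $C\in U\cdot U$ and put
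$$D=\{x:C_x\in U\},\qquad A_n=D\cap\bigcap\{C_{x_i}: i\le n,\ x_i\in D\}.\tag{1}$$
The sets $A_n$ decrease and belong to $U$. Take $A$ as in $(\ast)$. Then $A=A^{(0)}\subseteq D$, so $x_n\in A$ implies $A^{(n)}\subseteq A_n\subseteq C_{x_n}$. Thus $\Phi(A)\subseteq C$. ∎

When $S=\omega$ and $\pi$ is the identity, $(\ast)$ is a familiar way of saying that $U$ is a rapid p-point. Lemma 1 is therefore a version of the Dobrinen–Todorcevic result with columns in place of points.

## 3. Generic ultrafilters

Partition a countable set $S$ into nonempty columns $S_k$, $k<\omega$, and let $\pi$ take the value $k$ on $S_k$. Let $J_k$ be any proper ideal on $S_k$, and put
$$I=\{A\subseteq S:\ A\cap S_k\in J_k\text{ for all but finitely many }k\}.\tag{2}$$
As usual, the conditions of $\mathcal P(S)/I$ are represented by the subsets of $S$ that are not in $I$, with $Q\le P$ if $Q\setminus P\in I$.

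Each $\mathrm{fin}^{\otimes\alpha}$ has the form (2) by definition:

- For $\alpha=1$, take $S_k=\{k\}$ and $J_k=\{\emptyset\}$.
- For $\alpha=\beta+1>1$, take $S_k=\{k\}\times\omega^\beta$, with $J_k$ the copy of $\mathrm{fin}^{\otimes\beta}$.
- For limit $\alpha$, take $S_k=\{k\}\times\omega^{\alpha_k}$, with $J_k$ the copy of $\mathrm{fin}^{\otimes\alpha_k}$, where $(\alpha_k)$ is a fixed increasing sequence cofinal in $\alpha$.

So the next theorem includes Theorem A(a).

**Theorem 2.** *Let $I$ be any ideal of the form (2), and let $G$ be $\mathcal P(S)/I$-generic over $V$. Then, in $V[G]$, $G$ is an ultrafilter on $S$ and $G\cdot G\equiv_T G$.*

*Proof.* We start with the standard diagonal construction, carried out in $V$. Given conditions $P_0\supseteq P_1\supseteq\cdots$, choose $k_0<k_1<\cdots$ with $P_n\cap S_{k_n}\notin J_{k_n}$, and let
$$Q=\bigcup_n\,(P_n\cap S_{k_n}).$$
Then $Q$ is a condition and $\pi[Q]=\{k_0,k_1,\dots\}$. Hence
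$$Q^{(n)}=\bigcup_{m\ge n}(P_m\cap S_{k_m})\subseteq P_n\quad\text{for every }n.\tag{3}$$

Columns belong to $I$, so (3) gives $Q\le P_n$ for all $n$. Any $\le$-decreasing sequence agrees modulo $I$ with the sequence of its finite intersections, so the forcing is $\sigma$-closed. In particular, it adds no subsets of $S$. For each $A\subseteq S$, the conditions contained in $A$ or in $S\setminus A$ are dense. Hence $G$ is an ultrafilter in $V[G]$. It is disjoint from $I$, so it contains no column.

We now check $(\ast)$. Let $A_0\supseteq A_1\supseteq\cdots$ be members of $G$. By $\sigma$-closure this sequence is in $V$. So is the set $E$ of conditions $Q$ such that

- $Q\cap A_n\in I$ for some $n$, or
- $Q^{(n)}\subseteq A_n$ for all $n$.

The set $E$ is dense: if a condition $P$ fails the first alternative, then (3), applied to $P_n=P\cap A_n$, gives a condition $Q\subseteq P$ satisfying the second.

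Take $Q\in G\cap E$. Every $Q\cap A_n$ belongs to $G$, so $Q$ satisfies the second alternative. Thus $(\ast)$ holds, and Lemma 1 applies in $V[G]$. ∎

## 4. Milliken–Taylor ultrafilters

Let $\mathrm{FIN}$ be the set of nonempty finite subsets of $\omega$. A *block sequence* is a sequence $Z=(z_i)_{i<\omega}$ in $\mathrm{FIN}$ with $\max z_i<\min z_{i+1}$ for all $i$. Let $[Z]$ be the set of nonempty finite unions of its terms. Write $Y\le^*X$ if, for some $m$, every $s\in[Y]$ with $\min s>m$ belongs to $[X]$.

An ultrafilter $U$ on $\mathrm{FIN}$ is *Milliken–Taylor*, or *stable ordered-union*, if the following hold.

- **(M1)** Every member of $U$ includes a set of the form $[X]\in U$.
- **(M2)** If $X_0\ge^*X_1\ge^*\cdots$ and every $[X_n]$ is in $U$, then there is $[Y]\in U$ with $Y\le^*X_n$ for all $n$.

The proof below counts gaps modulo 2. This is a standard device for union ultrafilters; see [4, 6, 8].

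*Proof of Theorem A(b).* We apply Lemma 1 with $\pi=\min$. By (M1), $U$ contains no column.

Let $A_0\supseteq A_1\supseteq\cdots$ be members of $U$. By (M1), choose decreasing sets $[X_n]\in U$ with $[X_n]\subseteq A_n$. By (M2), there are $[Y]\in U$ and an increasing $f:\omega\to\omega$ such that, for all $n$,
$$s\in[Y]\ \text{ and }\ \min s>f(n)\quad\Longrightarrow\quad s\in A_{n+1}.\tag{4}$$

For $s\in\mathrm{FIN}$, let $c(s)$ be the number of pairs $a<b$ of consecutive elements of $s$ with $b\le f(a)$. Since $U$ is an ultrafilter, (M1) gives $[Z]\in U$ such that $[Z]\subseteq[Y]\cap A_0$ and $c$ has constant parity $p\in\{0,1\}$ on $[Z]$. For $i<j$,
$$c(z_i\cup z_j)-c(z_i)-c(z_j)=\begin{cases}1&\text{if }\min z_j\le f(\max z_i),\\ 0&\text{otherwise.}\end{cases}$$
The left side has parity $p$, so the right side always equals $p$. The right side is $0$ when $i=0$ and $j$ is large, so $p=0$. Consequently
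$$\min z_{n+1}>f(\max z_n)\ge f(n)\quad\text{for all }n.$$

The values of $\min$ on $[Z]$ are $\min z_0<\min z_1<\cdots$. So every $s\in[Z]^{(n+1)}$ satisfies $\min s\ge\min z_{n+1}>f(n)$, and lies in $A_{n+1}$ by (4). Also $[Z]^{(0)}=[Z]\subseteq A_0$. Thus $[Z]$ witnesses $(\ast)$. ∎

**Remark.** It is also shown in [2] that the image $U_{\min,\max}$ of $U$ under $g(s)=(\min s,\max s)$ is Tukey equivalent to its Fubini square. This follows from Lemma 1 as well. Define the columns of $\omega\times\omega$ by the first coordinate. Then $U_{\min,\max}$ contains no column, and $g[A]^{(n)}=g[A^{(n)}]$ for all $A\subseteq\mathrm{FIN}$. So $(\ast)$ passes from $U$ to $U_{\min,\max}$.

## 5. The general criterion

Let $I$ be an ideal on $S$ disjoint from $U$. Say that $U$ has the *$I$-pseudo-intersection property* ($I$-p.i.p.) if for all $A_0,A_1,\ldots\in U$ there is $B\in U$ with $B\setminus A_n\in I$ for every $n$.

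**Theorem B** (Benhamou–Dobrinen [2]; the equivalence of (i) and (ii) is due to Milovich [9]). *For an ultrafilter $U$ on a countable set $S$, the following are equivalent.*

*(i) $U\cdot U\equiv_T U$.*

*(ii) $U^\omega\equiv_T U$.*

*(iii) For some ideal $I$ disjoint from $U$, the $I$-p.i.p. holds and $I^\omega\le_T U$.*

*Proof.* **(i)⇔(ii).** It suffices to show that $U\cdot U\equiv_T U^\omega$. If $U$ is principal, both orders have a greatest element and we are done. Otherwise, list $S$ without repetition as $x_0,x_1,\dots$ and consider the monotone maps
$$(A_n)_n\longmapsto\bigcup_{x_n\in A_0}\{x_n\}\times A_n,\qquad\qquad C\longmapsto\Big(\bigcup_{m\ge n}C_{x_m}\Big)_n.$$
The first maps $U^\omega$ into $U\cdot U$. Its range is cofinal, since it sends the sequence defined in (1) to a subset of $C$.

The second maps $U\cdot U$ into $U^\omega$, since infinitely many sections of $C$ belong to $U$. It sends $\bigcup_n\{x_n\}\times A_n$ to $(A_n)_n$ whenever the $A_n$ decrease. Decreasing sequences are cofinal in $U^\omega$, so its range is cofinal too.

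**(ii)⇒(iii).** Take $I=\mathcal P(S)\setminus U$. Then $B=S$ witnesses the $I$-p.i.p., and complementation gives $I^\omega\cong U^\omega$.

**(iii)⇒(ii).** The map $(B,(N_n)_n)\mapsto(B\setminus N_n)_n$ from $U\times I^\omega$ to $U^\omega$ is monotone. Its range is cofinal: given $(A_n)_n$, take $B$ from the $I$-p.i.p. and put $N_n=B\setminus A_n$. The product of two directed sets is their least upper bound in the Tukey order, so
$$U^\omega\le_T U\times I^\omega\le_T U.$$
Projection to one coordinate gives $U\le_T U^\omega$. ∎

## References

1. T. Benhamou, *Commutativity of cofinal types*, arXiv:2312.15261.
2. T. Benhamou and N. Dobrinen, *On the Tukey types of Fubini products*, arXiv:2311.15492.
3. T. Benhamou, N. Dobrinen and T. Özalp, *Tukey-idempotency and strong p-points*, arXiv:2511.01050.
4. A. Blass, *Ultrafilters related to Hindman's finite-unions theorem and its extensions*, in Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987.
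5. A. Blass, N. Dobrinen and D. Raghavan, *The next best thing to a P-point*, J. Symb. Log. 80 (2015); arXiv:1308.3790.
6. A. Blass and N. Hindman, *On strongly summable ultrafilters and union ultrafilters*, Trans. Amer. Math. Soc. 304 (1987).
7. N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011); arXiv:1110.4153.
8. P. Krautzberger, *On union ultrafilters*, arXiv:1012.4532.
9. D. Milovich, *Forbidden rectangles in compacta*, Topology Appl. 159 (2012); arXiv:1208.3635.
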